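\documentclass[a4paper,leqno,12pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[top=1.2in,bottom=1.2in,left=1in,right=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{{\mathbb{P}^2}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\coker}{coker}

\title{Higher Gaussian maps of plane curves via principal parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Faro, Frediani and Lacopo for the
rank of the higher Gaussian maps of a smooth plane curve of degree $d$. It
rests on Euler's identity, the binomial theorem and Riemann--Roch. The proof
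extends the formula from the orders $k\leq (d-6)/2$ to the optimal range
$k\leq d-4$, and also gives the rank in all remaining orders.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth complex projective curve of genus $g$, and let
$I_{\Delta_C}$ be the ideal of the diagonal of $C\times C$. A section of
$K_C\boxtimes K_C$ vanishing to order at least $k$ along the diagonal has a
well defined term of order $k$ there. Taking this term defines the $k$-th
Gaussian map
$$
\gamma^k_C: H^0(C\times C, I^k_{\Delta_C}\otimes (K_C\boxtimes K_C))
\longrightarrow H^0(C,K_C^{\otimes (k+2)}).
$$
The corank of these maps carries information on the surfaces that contain
$C$. The map $\gamma^1_C$ has a nonzero cokernel for curves on $K3$ surfaces
(Wahl \cite{wahl1}), and so does $\gamma^2_C$ for curves on abelian surfaces
(Colombo, Frediani and Pareschi \cite{cfp}). By contrast, $\gamma^k_C$ is
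onto when $C$ is general and $g$ is large with respect to $k$: see \cite{chm}
for $k=1$, \cite{ccm} for $k=2$ and \cite{ro} for arbitrary $k$.

For smooth plane curves, the corank of $\gamma^1_C$ was found by Wahl
\cite[Remark 4.9]{wahl}. Faro, Frediani and Lacopo \cite[Theorem 1.1]{ffl}
proved that in degree $d\geq 6$ the corank of $\gamma^k_C$ equals
$k(k+3)(2k+3)/2$ whenever $0\leq k\leq (d-6)/2$. The aim of this note is to
give a simpler proof of their theorem. (Their results on products of curves
and on Enriques surfaces are independent of it and are not treated here.) With
no extra work, the proof yields the following stronger statement.

\begin{theorem}\label{intro} (see Theorem \ref{main})
Let $C\subset\PP$ be a smooth curve of degree $d\geq 4$ and genus $g$. For
$0\leq k\leq d-4$,
$$
\rank(\gamma^k_C)=\frac{2k+3}{2}\bigl(d(d-3)-k(k+3)\bigr),\qquad
\corank(\gamma^k_C)=\frac{k(k+3)(2k+3)}{2}.
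$$
The map $\gamma^{d-3}_C$ is injective of rank $g$, and for $k\geq d-2$ the
domain of $\gamma^k_C$ is zero.
\end{theorem}

In \cite{ffl} the rank is bounded from below by comparison with the Gaussian
maps of $\PP$, using the cohomology of the twists of $S^k\Omega^1_\PP$. The
upper bound is harder: it requires the vanishing of a coboundary map, which is
obtained through several families of auxiliary bundles and their duals.

Here we look at the whole Taylor expansion up to order $k$ along the diagonal,
rather than at its last term. This replaces the symmetric powers of
$\Omega^1_\PP$ with bundles of principal parts, and the ones that occur are
direct sums of line bundles. The rank is then read off from a single short
exact sequence on $C$, and no coboundary map has to be studied.

Two of the ingredients come from earlier work. The comparison between $C$ and
the plane is the starting point of \cite{ffl} too, and our sequence
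\eqref{conormal} is the analogue for principal parts of the symmetric power of
the conormal sequence used there. The splitting of principal parts on
projective space is known, see Perkinson \cite[p.~37]{perk} and Di Rocco and
Sommese \cite[Proposition 2.2]{ds}. Our contribution is to notice that this
splitting, applied to \emph{both} $\OO_\PP(d-3)$ and $\OO_\PP(-3)$, reduces
the theorem to a dimension count. All the lemmas are proved in full.

The note is organized as follows. In Section \ref{sec2} we express the rank of
the Gaussian maps in terms of principal parts. In Section \ref{sec3} we turn
to plane curves and prove Theorem \ref{intro}.

\section{Gaussian maps and principal parts}\label{sec2}

Let $L$ be a line bundle on a smooth complex variety $Y$, and write $p,q$ for
the first and second projection of $Y\times Y$. The bundle of principal parts
of order $k\geq 0$ of $L$ is
$$
P^k_Y(L):=p_*\bigl(q^*L\otimes\OO_{Y\times Y}/I^{k+1}_{\Delta_Y}\bigr),
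$$
and we put $P^{-1}_Y(L):=0$. We recall its basic properties
\cite[\S 16]{ega}. It is locally free of rank $\binom{k+\dim Y}{k}$, with
fibre $L_x/\mathfrak m_x^{k+1}L_x$ at $x\in Y$. A local section $f$ of $L$
gives a local section $j^kf$ of $P^k_Y(L)$, the class of $q^*f$, whose value
at $x$ is $f$ modulo $\mathfrak m_x^{k+1}L_x$. Every differential operator
$L\to E$ of order at most $k$ is the composition of $j^k$ with a unique
$\OO_Y$-linear map $P^k_Y(L)\to E$.

Now let $C$ be a smooth projective curve, and restrict the sections of
$K_C\boxtimes K_C$ to the subscheme of $C\times C$ defined by
$I^{k+1}_{\Delta_C}$. By the K\"unneth and projection formulas, this
restriction is the map
$$
\tau^k: H^0(K_C)\otimes H^0(K_C)\longrightarrow H^0(K_C\otimes P^k_C(K_C)),
\qquad A\otimes B\longmapsto A\otimes j^kB .
$$
Its kernel is $H^0(I^{k+1}_{\Delta_C}\otimes(K_C\boxtimes K_C))$, also for
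$k=-1$, where $\tau^{-1}$ denotes the zero map. Thus $\gamma^k_C$ has domain
$\ker\tau^{k-1}$ and kernel $\ker\tau^k$, and therefore
\begin{equation}\label{difference}
\rank(\gamma^k_C)=\rank(\tau^k)-\rank(\tau^{k-1})\qquad\text{for all }k\geq 0.
\end{equation}
So it is enough to compute the rank of the maps $\tau^k$.

\section{Gaussian maps of plane curves}\label{sec3}

From now on $C=\{F=0\}\subset\PP$ is a smooth curve of degree $d\geq 4$, and
$n:=d-3$. Let $V_m$ be the space of forms of degree $m$ in $x_0,x_1,x_2$, with
$V_m=0$ for $m<0$. The restriction $V_m\to H^0(\OO_C(m))$ is surjective for
every $m$ and bijective for $m<d$. By adjunction,
$$
K_C\cong\OO_C(n),\qquad H^0(K_C)\cong V_n,\qquad g=\binom{n+2}{2},\qquad
2g-2=nd.
$$

We view a local section of $\OO_\PP(m)$ as a homogeneous function of degree
$m$ on an open cone in $\mathbb C^3\setminus\{0\}$. Listing its partial
derivatives of order exactly $k$ gives a differential operator of order at
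most $k$,
$$
D^k:\OO_\PP(m)\longrightarrow\OO_\PP(m-k)\otimes V_k,\qquad
D^kf:=\sum_{|\alpha|=k}\partial^\alpha f\otimes\frac{x^\alpha}{\alpha!}.
$$
The first lemma is the splitting mentioned in the introduction. The idea of
deriving it from $D^k$ is found in \cite{perk}; see also \cite[\S 4]{re}.

\begin{lemma}\label{split}
Let $k\geq 0$. If $m\geq k$ or $m<0$, there is an isomorphism
$$P^k_\PP(\OO_\PP(m))\cong\OO_\PP(m-k)\otimes V_k$$
which sends $j^kf$ to $D^kf$.
\end{lemma}

\begin{proof}
Both bundles have rank $\binom{k+2}{2}$, so it suffices to show that the
bundle map induced by $D^k$ is injective on each fibre. Suppose that $D^kf$
vanishes at $x\in\PP$. Then all the derivatives of $f$ of order $k$ vanish at
a point $\tilde x\in\mathbb C^3\setminus\{0\}$ over $x$. In Euler's identity
$$
(m-|\alpha|)\,\partial^\alpha f=\sum_{i=0}^2x_i\,\partial_i\partial^\alpha f
$$
the factor $m-|\alpha|$ is nonzero for $0\leq|\alpha|<k$, by the assumption on
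$m$. By descending induction on $|\alpha|$, we get
$\partial^\alpha f(\tilde x)=0$ for all $|\alpha|\leq k$. Hence $j^kf$
vanishes at $x$.
\end{proof}

The second lemma is an elementary counterpart of the surjectivity of the
Gaussian maps of $\OO_\PP(n)$, which in \cite{ffl} is quoted from \cite{ro}.

\begin{lemma}\label{onto}
For $0\leq k\leq n$, the map
$$
\mu: V_n\otimes V_n\longrightarrow V_{2n-k}\otimes V_k,\qquad
A\otimes B\longmapsto A\cdot D^kB
$$
is surjective.
\end{lemma}

\begin{proof}
For a linear form $\ell$ we have
$D^k(\ell^n)=\binom nk\,\ell^{n-k}\otimes\ell^k$. So the image of $\mu$
contains $A\ell^{n-k}\otimes\ell^k$ for every $A\in V_n$. Fix $u,v\in V_1$,
put $\ell_t:=u+tv$ for $t\in\mathbb C$, and expand the power of
$u=\ell_t-tv$:
$$
u^{2n-k}\otimes\ell_t^k=\sum_{i=0}^{2n-k}\binom{2n-k}{i}(-t)^i\,
v^i\ell_t^{\,2n-k-i}\otimes\ell_t^k .
$$
The terms with $i\leq n$ lie in the image of $\mu$. Hence the class of
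$u^{2n-k}\otimes\ell_t^k$ in $\coker\mu$ is a polynomial in $t$ divisible by
$t^{n+1}$. Its degree is at most $k\leq n$, so it is zero. Taking $t=1$, we
see that $u^{2n-k}\otimes w^k$ lies in the image of $\mu$ for all
$u,w\in V_1$. These tensors span $V_{2n-k}\otimes V_k$, because each $V_m$ is
spanned by powers of linear forms.
\end{proof}

We can now compute the rank of $\tau^k$.

\begin{proposition}\label{tau}
For $0\leq k\leq n$,
$$
\rank(\tau^k)=\binom{k+2}{2}h^0(\OO_C(2n-k))-\binom{k+1}{2}h^0(\OO_C(n-k-2)).
$$
\end{proposition}

\begin{proof}
Multiplication by $F$ and restriction to $C$ give an exact sequence
\begin{equation}\label{conormal}
0\longrightarrow P^{k-1}_\PP(\OO_\PP(-3))|_C\longrightarrow
P^k_\PP(\OO_\PP(n))|_C\longrightarrow P^k_C(K_C)\longrightarrow 0 .
\end{equation}
Indeed, let $J$ be the ideal of $\Delta_C$ in $C\times\PP$, and denote again
by $p,q$ the projections. The section $q^*F$ cuts out $C\times C$, which
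contains $\Delta_C$. So we have an exact sequence
$$
q^*\OO_\PP(-3)\otimes\OO_{C\times\PP}/J^k\xrightarrow{\,q^*F\,}
q^*\OO_\PP(n)\otimes\OO_{C\times\PP}/J^{k+1}\to
q^*K_C\otimes\OO_{C\times C}/I_{\Delta_C}^{k+1}\to 0 .
$$
These sheaves are supported on $\Delta_C$, so applying $p_*$ preserves
exactness. This gives \eqref{conormal} except for injectivity on the left,
which follows because the three bundles have ranks $\binom{k+1}{2}$,
$\binom{k+2}{2}$ and $k+1=\binom{k+2}{2}-\binom{k+1}{2}$.

Since $-3<0$ and $n\geq k$, Lemma \ref{split} applies to the first two terms
of \eqref{conormal} (for $k=0$ the first term is zero). After tensoring with
$K_C\cong\OO_C(n)$, the sequence becomes
\begin{equation}\label{resolution}
0\to\OO_C(n-k-2)\otimes V_{k-1}\longrightarrow\OO_C(2n-k)\otimes V_k
\stackrel{\rho}{\longrightarrow}K_C\otimes P^k_C(K_C)\to 0 .
\end{equation}
By construction, $\rho$ sends $(A\cdot D^kB)|_C$ to $A|_C\otimes j^k(B|_C)$
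for all $A,B\in V_n$. In other words, $\tau^k$ is the composition
$$
V_n\otimes V_n\stackrel{\mu}{\longrightarrow}V_{2n-k}\otimes V_k
\longrightarrow H^0(\OO_C(2n-k))\otimes V_k
\xrightarrow{H^0(\rho)}H^0(K_C\otimes P^k_C(K_C)).
$$
The first arrow is surjective by Lemma \ref{onto}, and so is the second, which
is restriction to $C$. Hence $\tau^k$ has the same image as $H^0(\rho)$. By
\eqref{resolution} the kernel of $H^0(\rho)$ is
$H^0(\OO_C(n-k-2))\otimes V_{k-1}$, and the formula follows.
\end{proof}

It only remains to apply Riemann--Roch.

\begin{theorem}\label{main}
Let $C\subset\PP$ be a smooth curve of degree $d\geq 4$ and genus $g$. For
$0\leq k\leq d-4$,
$$
\rank(\gamma^k_C)=\frac{2k+3}{2}\bigl(2g-2-k(k+3)\bigr)
=\frac{2k+3}{2}\bigl(d(d-3)-k(k+3)\bigr),
$$
$$
\corank(\gamma^k_C)=\frac{k(k+3)(2k+3)}{2}.
$$
The map $\gamma^{d-3}_C$ is injective of rank $g$, and for $k\geq d-2$ the
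domain of $\gamma^k_C$ is zero.
\end{theorem}

\begin{proof}
Let $0\leq k\leq n$, and put $\delta_k=1$ if $k=n$ and $\delta_k=0$ otherwise.
We have $h^0(\OO_C(k-n))=\delta_k$, and $h^0(\OO_C(k+2))=\binom{k+4}{2}$
because $k+2<d$. Since $nd=2g-2$, Riemann--Roch gives
\begin{align*}
h^0(\OO_C(2n-k))&=3(g-1)-kd+\delta_k,\\
h^0(\OO_C(n-k-2))&=(g-1)-(k+2)d+\binom{k+4}{2}.
\end{align*}
Substitute these values in Proposition \ref{tau}. The terms in $d$ cancel, as
$k\binom{k+2}{2}=(k+2)\binom{k+1}{2}$, and we are left with
$$
\rank(\tau^k)=(k+1)(k+3)(g-1)-\frac{k(k+1)(k+3)(k+4)}{4}+g\,\delta_k .
$$
This also holds for $k=-1$, where both sides are zero. By \eqref{difference},
for $0\leq k\leq n$ we get
\begin{align*}
\rank(\gamma^k_C)
&=(2k+3)(g-1)-\frac{k(k+3)}{4}\bigl((k+1)(k+4)-(k-1)(k+2)\bigr)+g\,\delta_k\\
&=\frac{2k+3}{2}\bigl(2g-2-k(k+3)\bigr)+g\,\delta_k .
\end{align*}
For $k\leq n-1=d-4$ this is the stated rank, and the corank follows from
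$h^0(K_C^{\otimes(k+2)})=(2k+3)(g-1)$.

For $k=n$ we have $k(k+3)=2g-2$, so $\rank(\gamma^n_C)=g$. Finally,
Proposition \ref{tau} gives $\rank(\tau^n)=\binom{n+2}{2}h^0(K_C)=g^2$, so
$\ker\tau^n=0$. This space is the kernel of $\gamma^n_C$, and it contains the
domain of $\gamma^k_C$ for every $k>n$.
\end{proof}

\begin{remark}
Sequence \eqref{resolution} explains why the corank does not depend on $d$.
For $k\leq d-4$ its middle term has no $H^1$, so by Serre duality
$$
\coker\tau^k\cong H^1(\OO_C(n-k-2))\otimes V_{k-1}\cong
V_{k+2}^*\otimes V_{k-1},
$$
and the last space does not involve the curve.
\end{remark}

\end{document}
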